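\documentclass[a4paper, oneside, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}^2}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\hT}{\mathfrak{h}_\Theta}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof of the convergence of cataclysms]{A short proof of the convergence of cataclysm deformations on Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

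\begin{document}

\begin{abstract}
Cataclysms deform an Anosov representation of a surface group by shearing it along a geodesic lamination. Jung proved that weak convergence of twisted measured laminations implies locally uniform convergence of the associated cataclysms. We give a short proof of this theorem. Each shearing map is compared with a finite Riemann product, and the error is bounded independently of the lamination. The proof needs no train-tracks and no bound on the total variations of the measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented hyperbolic surface with fundamental group $\Gamma$. Cutting $S$ along a simple closed geodesic and regluing with a twist changes the holonomy of a loop by a finite product of translations, one for each crossing. Thurston's earthquakes replace the geodesic by a measured lamination, and the finite product by a limit of such products; see Kerckhoff \cite{Ker83}. Complex weights lead to the bending of quasi-Fuchsian groups, whose dependence on the lamination was studied by Epstein--Marden \cite{EM06} and Kourouniotis \cite{Kou98}.

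Bonahon \cite{Bon96} wrote these deformations as infinite products indexed by the complementary triangles of a maximal lamination. In this form they are called cataclysms, and they make sense for finitely additive weights. Dreyer \cite{Dre13} and Pfeil \cite{Pfe22} extended the construction to Anosov representations, where the weights lie in a Cartan subalgebra and are twisted by the opposite involution. Jung \cite{Jun26} recently proved the following continuity statement. He applied it to the Goldman product formula and to strongly dense representations.

\begin{theorem}[{\cite[Theorems~1.1 and~4.5]{Jun26}}]\label{thm:intro}
Let $\sG$ be a connected complex semisimple Lie group, and let $\Theta$ be a set of simple roots preserved by the opposite involution. Suppose that twisted $\hT$-valued measured laminations $\cc_n$ converge weakly to a twisted $\hT$-valued measured lamination $\cc$. Then the cataclysm deformations $\Lambda^{z\cc_n}\rho$ converge to $\Lambda^{z\cc}\rho$, uniformly for $(z,\rho)$ in compact subsets of $\bC\times\Hom_\Theta(\Gamma,\sG)$.
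\end{theorem}

Our purpose is to give a simpler proof; the detailed statement is Theorem~\ref{thm:convergence}. The only earlier proof we know is Jung's. It passes to a Hausdorff limit of the laminations, carries them on a thin train-track, and matches the factors of two infinite products. This requires angle bounds, and two-sided estimates on the lengths of complementary intervals, over a neighborhood of the limit.

We never match the complementary regions of two laminations. We cut a transverse arc into short pieces, and show that a shearing map is close to the finite product with one factor for each piece (Lemma~\ref{lem:riemann}). The error bound holds for all maximal laminations at once. For a fixed subdivision, the finite products converge factor by factor, and the theorem follows.

One further point needs care. Weak convergence is tested on one arc at a time, so it gives no evident bound, uniform in $n$, for the values of $\cc_n$ on the subarcs of a fixed arc. Such a bound is used in \cite[Set-up~4.6(2)]{Jun26}. It is automatic for positive measures, but we do not see how to deduce it in general, and we do not assume it. We show instead that these values grow with arbitrarily small slope as one moves into a spike (Lemma~\ref{lem:growth}), which is enough.

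Several ideas are borrowed. Approximation by finite products is the method of \cite{Ker83,EM06,Kou98}, and Bonahon \cite{Bon98} used it with uniform error bounds for varying laminations. Discarding the factors of short intervals is also a step in Jung's proof. Lemma~\ref{lem:gaps} is a uniform version of Bonahon's divergence radius estimates \cite{Bon96}, \cite[Lemma~5.3]{BD17}. Lemma~\ref{lem:leaves} is a standard fact for positive measures, and has a counterpart in \cite[\S3.3]{Jun26}. Lemma~\ref{lem:growth} refines the linear growth estimate of \cite{Bon96} by the usual blocking argument for subadditive sequences; we have not seen it elsewhere.

\subsection*{Organization}
Section~\ref{sec:anosov} fixes the Lie theoretic notation and quotes the regularity of limit maps. Section~\ref{sec:cocycle} contains the estimates on laminations and cocycles. In Section~\ref{sec:cataclysm} we recall the definition of cataclysms and prove Theorem~\ref{thm:intro}. No result of \cite{Jun26} is used.

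\section{Anosov representations}\label{sec:anosov}

\subsection{Lie theory}
We realize the connected complex semisimple group $\sG$ as a closed subgroup of some $\mathrm{SL}_N(\bC)$, and give matrices the operator norm. Let $\mathfrak h\subset\mathfrak g$ be a Cartan subalgebra, $\Delta$ a set of simple roots, and $\iota=-w_0$ the opposite involution. For $\Theta\subset\Delta$ with $\iota(\Theta)=\Theta$, put
\[
\hT=\bigcap_{\alpha\in\Delta\setminus\Theta}\ker\alpha\subset\mathfrak h,
\]
and choose an $\iota$-invariant norm on $\hT$.

Let $\mathsf P_\Theta$ and $\mathsf P_\Theta^{\mathrm{op}}$ be the standard opposite parabolic subgroups, with flag manifolds $\mathcal F_\Theta$ and $\mathcal F_\Theta^{\mathrm{op}}$. The transverse pairs of flags form the open orbit $\mathfrak T\subset\mathcal F_\Theta\times\mathcal F_\Theta^{\mathrm{op}}$ of the standard pair $o$. The stabilizer of $o$ is the Levi subgroup $\mathsf P_\Theta\cap\mathsf P_\Theta^{\mathrm{op}}$, which centralizes $\hT$. Hence
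\[
u:\mathfrak T\to\Hom_\bC(\hT,\mathfrak g),\qquad u(a\cdot o)=\Ad_a|_{\hT}\quad(a\in\sG),
\]
is a well-defined smooth map.

\subsection{Anosov representations and limit maps}
Let $\Hom_\Theta(\Gamma,\sG)$ be the space of $\Theta$-Anosov representations \cite{Lab06,GW12}. Each $\rho$ in this space has limit maps $\xi_\rho:\partial\bH\to\mathcal F_\Theta$ and $\xi_\rho^{\mathrm{op}}:\partial\bH\to\mathcal F_\Theta^{\mathrm{op}}$, and $(\xi_\rho(s),\xi^{\mathrm{op}}_\rho(s'))\in\mathfrak T$ whenever $s\ne s'$. The only other property we need is the following, for Riemannian metrics on the circle and on the flag manifolds.

\begin{theorem}[\cite{GW12,BCLS15,ZZ22}]\label{thm:holder}
The limit maps are jointly continuous on $\Hom_\Theta(\Gamma,\sG)\times\partial\bH$. As $\rho$ ranges over a compact set, they are H\"older continuous with a common exponent $\nu\in(0,1]$ and a common constant.
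\end{theorem}

Continuity is \cite[Theorem~5.13]{GW12}. The H\"older bound is \cite[Theorem~6.1]{BCLS15} for analytic families. For a whole neighborhood in the representation variety it is \cite[Theorem~1.12(2)]{ZZ22}, after the reduction to linear groups in \cite[Proposition~4.3]{GW12}.

\section{Geodesic laminations and transverse cocycles}\label{sec:cocycle}

We work in the universal cover $\bH$, and identify laminations of $S$ with their lifts. Throughout this section, $k=[x,y]$ is a fixed oriented geodesic arc of length $\ell$.

\subsection{Notations and hyperbolic geometry estimates}
A geodesic $g$ separating $x$ from $y$ is oriented so that $k$ crosses it positively, and its endpoints are denoted by $g^\pm$. Using visual angles at $x$, set
\[
d(g,h)=\angle_x(g^+,h^+)+\angle_x(g^-,h^-).
\]
Recall that a half-plane at distance $s$ from a point subtends there the angle $4\arctan\e^{-s}$, which lies between $\pi-2s$ and $4\e^{-s}$. Moving the viewpoint along $k$ multiplies visual lengths by at most $\e^\ell$.

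Let $t(g)<\pi$ be the angle subtended at $x$ by the half-plane that is bounded by $g$ and contains $y$. Suppose that $k$ crosses two disjoint geodesics, first $g$ and then $h$. The two half-planes are nested, so $d(g,h)$ is the visual length at $x$ of the ideal boundary of the region between $g$ and $h$. Seen from $p=g\cap k$, this boundary has length at most $2\dist(p,h)$. Therefore
\begin{equation}\label{eq:lipschitz}
d(g,h)=t(g)-t(h)\le 2\e^{\ell}\dist(g\cap k,h\cap k).
\end{equation}

\subsection{Geodesic laminations}
We use three standard facts; see \cite[Chapters~3 and~4]{CB88} and \cite{BS85}.
\begin{itemize}
\item[(a)] The geodesic laminations of $S$ form a compact space for the Hausdorff distance.
\item[(b)] A lamination has zero area. It meets any geodesic that is not one of its leaves in a set of zero length.
\item[(c)] The complement of a maximal lamination in $\bH$ consists of $2|\chi(S)|$ orbits of open ideal triangles, called \emph{plaques}.
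\end{itemize}

Let $\lambda$ be a maximal lamination with $x,y\notin\lambda$. A \emph{gap} of $\lambda$ is a component $J$ of $k\setminus\lambda$ containing neither $x$ nor $y$. It lies in a plaque $P_J$, which $k$ enters through a side $g_J^0$ and leaves through a side $g_J^1$. Let $q_J$ be the point where the inscribed circle of $P_J$ touches $g_J^0$. The \emph{width} and the \emph{depth} of $J$ are
\[
\delta(J)=d(g_J^0,g_J^1)<\pi,\qquad r(J)=\dist(k\cap g_J^0,\,q_J).
\]

\begin{lemma}\label{lem:gaps}
Let $\lambda$ be any maximal lamination with $x,y\notin\lambda$.
\begin{enumerate}
\item If $g$ and $h$ are leaves crossing $k$, then $d(g,h)$ is the sum of the widths of the gaps between them.
\item Every gap satisfies $\delta(J)\le 4\e^{3\ell}\e^{-r(J)}$.
\item For each $s>0$, the sum $\sum_J\delta(J)^s$ over all gaps has an upper bound that does not depend on $\lambda$.
\end{enumerate}
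\end{lemma}

\begin{proof}
(1) By \eqref{eq:lipschitz}, $t$ defines a decreasing Lipschitz function on the compact null set $\lambda\cap k$. Its image is a compact null set whose bounded complementary intervals have lengths $\delta(J)$.

(2) In the upper half-plane, normalize $g_J^0$ and $g_J^1$ to be the vertical lines over $0$ and $1$. Then $q_J=\mathrm i$. Write $k\cap g_J^0=\mathrm i a$, so that $r(J)=|\log a|$. Since $k$ reaches $g_J^1$, we have $a\ge1/\sinh\ell\ge\e^{-\ell}$. The width $\delta(J)$ is the angle subtended at $x$ by the half-plane under the third side of $P_J$. This half-plane lies below height $1$, so its distance from $x$ is at least $\log a-\ell$. Thus $\delta(J)\le4\e^\ell/a\le4\e^{3\ell}\e^{-r(J)}$.

(3) By (2), it suffices to bound the number of gaps with $j\le r(J)<j+1$, independently of $j\ge0$ and of $\lambda$. There are $6|\chi(S)|$ orbits of pairs consisting of a plaque and one of its sides. Fix such a pair $(P,g)$, and let $q$ be the point where the inscribed circle touches $g$. If $\gamma(P_J,g_J^0)=(P,g)$, then $\gamma x$ is within $\ell+1$ of one of the two points of $g$ at distance $j$ from $q$. Different gaps give different elements $\gamma$. The number of gaps in question is therefore at most $12|\chi(S)|\cdot\#\{\gamma\in\Gamma\mid\dist(x,\gamma x)\le2\ell+2\}$.
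\end{proof}

\subsection{Twisted transverse cocycles}
We follow the conventions of \cite[\S3.3]{Jun26}.

\begin{definition}
A \emph{twisted $\hT$-valued transverse cocycle} $\cc$ is a maximal lamination $|\cc|$ together with a vector in $\hT$ for each oriented transverse arc. This vector is additive under subdivision, is invariant under isotopies respecting $|\cc|$, and changes by $\iota$ when the arc is reversed. We call $\cc$ a \emph{twisted measured lamination} if these vectors come from countably additive $\hT$-valued measures on the arcs.
\end{definition}

For $p,q\in\bH\setminus|\cc|$, let $\cc(p,q)$ be the value on $[p,q]$. It is $\Gamma$-invariant, depends only on the plaques containing $p$ and $q$, and vanishes if they coincide. We therefore also allow plaques as arguments. Note that $\|\cc(q,p)\|=\|\cc(p,q)\|$. For a gap $J$, we abbreviate $\cc(J)=\cc(x,P_J)$.

The total variation of a twisted measured lamination $\cc$ is an ordinary transverse measure. We view it as a locally finite $\Gamma$-invariant measure $\mu$ on the set of leaves. The leaves in its support form the sublamination $\supp(\cc)$. Put $D=\ell+1$, and let $B(p)$ be the closed disc of radius $D$ about $p$. Then
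\begin{equation}\label{eq:mass}
\|\cc(p,q)\|\le\mu\{\text{leaves separating $p$ from $q$}\},\qquad
L:=\sup_{p\in\bH}\mu\{\text{leaves meeting }B(p)\}<\infty,
\end{equation}
the finiteness being due to the compactness of $S$.

\begin{definition}
A sequence $\{\cc_n\}$ \emph{converges weakly} to $\cc$ if each oriented simple geodesic arc of $S$ transverse to $\supp(\cc)$ is eventually transverse to $\supp(\cc_n)$, and its $\cc_n$-values tend to its $\cc$-value.
\end{definition}

For the rest of this section, $\{\cc_n\}$ converges weakly to a twisted measured lamination $\cc$. A point is \emph{generic} if it lies on none of $|\cc|,|\cc_1|,|\cc_2|,\dots$. By (b), generic points are dense in $\bH$, and dense in every geodesic that contains one of them. Cutting an arc into short pieces at generic points, we get
\begin{equation}\label{eq:weak}
\cc_n(p,q)\to\cc(p,q)\qquad\text{for all generic }p,q.
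\end{equation}
This is all that we use of weak convergence.

\begin{lemma}\label{lem:leaves}
Every leaf $g$ of $\supp(\cc)$ is the limit of a sequence of leaves $g_n$ of $|\cc_n|$. In particular, no subsequential limit of leaves of the $|\cc_n|$ crosses $\supp(\cc)$ transversely.
\end{lemma}

\begin{proof}
Let $p\in\supp(\cc)$, and take a geodesic through $p$ and a generic point. The measure induced on it by $\cc$ does not vanish identically near $p$. So every neighborhood of $p$ contains an arc with generic endpoints and nonzero $\cc$-value. By \eqref{eq:weak}, this arc meets $|\cc_n|$ for large $n$. Hence $\dist(p,|\cc_n|)\to0$.

Now fix $p\in g$, choose leaves $g_n$ of $|\cc_n|$ with $\dist(p,g_n)\to0$, and let $h$ be a subsequential limit of the $g_n$. By (a), along a further subsequence $|\cc_n|$ converges to a lamination. This lamination contains $h$, and it contains $g$ by the first paragraph. Both are leaves of it by (b), and both pass through $p$, so $h=g$. The last assertion holds because transverse crossing is an open condition.
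\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $x$ and $y$ are generic, and put $M=4L+2$. For every $\epsilon>0$ and all sufficiently large $n$, every gap $J$ of $|\cc_n|$ satisfies
\[
\|\cc_n(J)\|\le M+\epsilon\, r(J).
\]
\end{lemma}

\begin{proof}
Put $R=(2L+1)/\epsilon$. Let $\mathcal N$ be a union of finitely many orbits of generic points that contains $x$ and meets every open disc of radius $1/2$. Call $p,q\in\mathcal N$ \emph{$n$-linked} if $\dist(p,q)\le R+2D$ and some leaf of $|\cc_n|$ meets both $B(p)$ and $B(q)$. We claim that, for large $n$,
\begin{equation}\label{eq:linked}
\|\cc_n(p,q)\|\le2L+1\qquad\text{for all $n$-linked }p,q.
\end{equation}
Only finitely many orbits of pairs are involved. So we may consider a single pair, and assume that it is $n$-linked for infinitely many $n$. A limit $h$ of the corresponding leaves meets both discs. A leaf of $\supp(\cc)$ separating $p$ from $q$ meets the connected set $B(p)\cup h\cup B(q)$. It does not cross $h$ transversely, by Lemma~\ref{lem:leaves}, so it meets one of the discs. Thus $\|\cc(p,q)\|\le2L$ by \eqref{eq:mass}, and \eqref{eq:weak} gives the claim.

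Take $n$ satisfying \eqref{eq:linked} and a gap $J$ of $|\cc_n|$. Write $P=P_J$ and $g=g_J^0$. We join $x$ to $P$ by a path that zigzags across $g$. Let $m$ be the least odd integer with $m\ge r(J)/R$, and let $p_0=k\cap g,\ p_1,\dots,p_m=q_J$ be equally spaced points of $g$. Put $x_0=x$. For $1\le i\le m$, choose $x_i\in\mathcal N$ in the open disc of radius $1/2$ tangent to $g$ at $p_i$. Take this disc on the same side of $g$ as $P$ when $i$ is odd, and on the other side when $i$ is even.

The inscribed circle of $P$ has radius $\frac12\log3>\frac12$, so $x_m\in P$. Each $x_i$ is within $D$ of $p_i$, so $x_{i-1}$ and $x_i$ are $n$-linked. They lie on opposite sides of $g$, so $[x_{i-1},x_i]$ meets $P$ and
\[
\cc_n(x_{i-1},x_i)=\cc_n(x_{i-1},P)+\cc_n(P,x_i).
\]
By \eqref{eq:linked}, $\|\cc_n(x_{i-1},P)\|\le\|\cc_n(x_i,P)\|+2L+1$. Since $\cc_n(x_m,P)=0$ and $m\le r(J)/R+2$, we conclude that $\|\cc_n(J)\|\le(2L+1)m\le M+\epsilon\,r(J)$.
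\end{proof}

\section{Cataclysm deformations}\label{sec:cataclysm}

\subsection{General construction}
Fix an arc $k=[x,y]$ as above and a compact set $\Omega\subset\bC\times\Hom_\Theta(\Gamma,\sG)$. For $(z,\rho)\in\Omega$, an oriented geodesic $g$ and $X\in\hT$, put
\[
u_g=z\cdot u\bigl(\xi_\rho(g^+),\xi_\rho^{\mathrm{op}}(g^-)\bigr),\qquad \T_g^X=\exp(u_gX)\in\sG.
\]
Thus $\T_g^X$ is the stretching map of $\rho$ along $g$ by the amount $zX$, and $\T_g^{X+Y}=\T_g^X\T_g^Y$. We omit $(z,\rho)$ from the notation. All estimates below are uniform on $\Omega$.

\begin{lemma}\label{lem:stretch}
There are $A>0$ and $\nu\in(0,1]$ such that, for all geodesics $g,h$ separating $x$ from $y$ and all $X,Y\in\hT$, we have $\|\T_g^X\|\le\e^{A\|X\|}$ and
\begin{align}
\|\T_g^X-\T_h^Y\|&\le A\,\e^{A\max(\|X\|,\|Y\|)}\bigl(\|X\|\,d(g,h)^\nu+\|X-Y\|\bigr),\label{eq:stretch}\\
\|\T_g^X\T_h^{-X}-\Id\|&\le\e^{3A\|X\|}\,d(g,h)^\nu.\label{eq:factor}
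\end{align}
\end{lemma}

\begin{proof}
The oriented geodesics meeting $k$ form a compact set. By Theorem~\ref{thm:holder}, the pairs of flags that occur lie in a compact subset of $\mathfrak T$, on which $u$ is bounded and Lipschitz. The same theorem then gives $A$ and $\nu$ with $\|u_g\|\le A$ and $\|u_g-u_h\|\le A\,d(g,h)^\nu$. The first two bounds follow from $\|\e^U\|\le\e^{\|U\|}$ and $\|\e^U-\e^W\|\le\e^{\max(\|U\|,\|W\|)}\|U-W\|$. They imply the third, because $A\|X\|\le\e^{A\|X\|}$.
\end{proof}

Let $\bb$ be a twisted transverse cocycle with $x,y\notin|\bb|$, and let $g_*$ be the last leaf of $|\bb|$ crossed by $k$. As in \cite{Pfe22} and \cite[\S4.1]{Jun26}, the \emph{shearing map} is
\begin{equation}\label{eq:shear}
\varphi_k^{z\bb}(\rho)=\Bigl(\prod_JF_J\Bigr)\T_{g_*}^{\bb(x,y)},\qquad F_J=\T_{g_J^0}^{\bb(J)}\,\T_{g_J^1}^{-\bb(J)}.
\end{equation}
The factors are ordered along $k$, and the product is the limit over finite sets of gaps. If $k$ misses $|\bb|$, the shearing map is $\Id$. For a base point $x_0\notin|\bb|$, the \emph{cataclysm deformation} is given by
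\[
(\Lambda_{x_0}^{z\bb}\rho)(\gamma)=\varphi^{z\bb}_{[x_0,\gamma x_0]}(\rho)\,\rho(\gamma)\qquad(\gamma\in\Gamma).
\]

Changing the factors of a finite ordered product one at a time shows that
\begin{equation}\label{eq:product}
\Bigl\|\prod_JF_J-\prod_JF'_J\Bigr\|\le\sigma\exp\Bigl(\sigma+\sum_J\|F_J-\Id\|\Bigr),\qquad\text{where }\sigma=\sum_J\|F_J-F'_J\|.
\end{equation}
Taking each $F_J'$ to be $F_J$ or $\Id$, we see that an infinite ordered product converges as soon as $\sum_J\|F_J-\Id\|<\infty$. The inequality \eqref{eq:product} then passes to the limit. If $\bb$ is a twisted measured lamination, the values $\bb(J)$ are bounded. So, by \eqref{eq:factor} and Lemma~\ref{lem:gaps}(3), the product \eqref{eq:shear} converges for every $(z,\rho)$.

\subsection{Convergence of cataclysm deformations}
Subdivide $k$ into consecutive subarcs $k_i$ with endpoints off $|\bb|$. For each $k_i$ that meets $|\bb|$, choose any leaf $g_i$ of $|\bb|$ crossing it. We call
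\[
\psi=\prod_i\T_{g_i}^{\bb(k_i)}
\]
a \emph{Riemann product} of $\bb$. A subarc that misses $|\bb|$ contributes the factor $\Id$.

\begin{lemma}\label{lem:riemann}
Put $\epsilon=\nu/(6A)$ and let $M>0$. There is a constant $C$, depending only on $S$, $k$, $\Omega$ and $M$, with the following property. Let $\psi$ be a Riemann product of a twisted transverse cocycle $\bb$, for a subdivision into subarcs of length at most $\eta\le1$. Suppose that
\begin{enumerate}
\item $\|\bb(J)\|\le M+\epsilon\,r(J)$ for every gap $J$ of $|\bb|$, and
\item $\|\bb(x,p)\|\le M$ for every endpoint $p$ of a subarc.
\end{enumerate}
Then the product \eqref{eq:shear} converges, and $\|\varphi_k^{z\bb}(\rho)-\psi\|\le C\eta^{\nu/4}$ on $\Omega$.
\end{lemma}

\begin{proof}
We write $\lesssim$ for inequalities up to a factor depending only on $S$, $k$, $\Omega$ and $M$. By \eqref{eq:factor}, hypothesis (1) and Lemma~\ref{lem:gaps}(2),
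\begin{equation}\label{eq:small}
\|F_J-\Id\|\lesssim\e^{\nu r(J)/2}\,\delta(J)^\nu\lesssim\delta(J)^{\nu/2}.
\end{equation}
Lemma~\ref{lem:gaps}(3) now gives $\sum_J\|F_J-\Id\|\lesssim1$, so the product converges.

Call a gap \emph{inner} if it lies in a single subarc. Such a gap has $\delta(J)\lesssim\eta$ by \eqref{eq:lipschitz}. Using Lemma~\ref{lem:gaps}(3) again, we get
\[
E:=\sum_{J\text{ inner}}\delta(J)^{\nu/2}\lesssim\eta^{\nu/4}\sum_J\delta(J)^{\nu/4}\lesssim\eta^{\nu/4}.
\]

Renumber the subarcs that meet $|\bb|$ as $k_1,\dots,k_m$. We may assume $m\ge1$. Let $g_i'$ and $g_i''$ be the first and last leaves crossing $k_i$, and let $X_i=\bb(x,p)$ for the terminal point $p$ of $k_i$. Then $\|X_i\|\le M$ and $\bb(k_i)=X_i-X_{i-1}$, where $X_0=0$. Exactly $m-1$ gaps are not inner, and their factors in \eqref{eq:shear} are $\T_{g_i''}^{X_i}\T_{g_{i+1}'}^{-X_i}$ for $1\le i<m$. The final factor of \eqref{eq:shear} is $\T_{g_m''}^{X_m}$. On the other hand,
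\[
\psi=\prod_{i=1}^m\T_{g_i}^{-X_{i-1}}\T_{g_i}^{X_i}
=\Bigl(\prod_{i=1}^{m-1}\T_{g_i}^{X_i}\T_{g_{i+1}}^{-X_i}\Bigr)\T_{g_m}^{X_m}.
\]
So $\psi$ arises from \eqref{eq:shear} by two changes. We replace $F_J$ by $\Id$ for every inner gap, and we replace $g_i'$ and $g_i''$ by $g_i$ in the remaining factors.

By \eqref{eq:small}, the first change moves the factors by a total amount $\lesssim E$. For the second, Lemma~\ref{lem:gaps}(1) bounds both $d(g_i,g_i')$ and $d(g_i,g_i'')$ by $\sum_{J\subset k_i}\delta(J)$. By Lemma~\ref{lem:stretch}, the total amount is thus
\[
\lesssim\sum_{i=1}^m\Bigl(\sum_{J\subset k_i}\delta(J)\Bigr)^\nu\le\sum_{J\text{ inner}}\delta(J)^\nu\lesssim E,
\]
since $\nu\le1$ and $\delta(J)<\pi$. Apply \eqref{eq:product}, counting the bounded final factor as one more $F_J$. We obtain $\|\varphi_k^{z\bb}(\rho)-\psi\|\lesssim\eta^{\nu/4}$.
\end{proof}

\begin{theorem}\label{thm:convergence}
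Let $\{\cc_n\}$ be twisted $\hT$-valued measured laminations converging weakly to a twisted $\hT$-valued measured lamination $\cc$. Let $x_0$ be any point that lies on none of the underlying laminations. Then, for every $\gamma\in\Gamma$,
\[
(\Lambda_{x_0}^{z\cc_n}\rho)(\gamma)\to(\Lambda_{x_0}^{z\cc}\rho)(\gamma)
\]
uniformly for $(z,\rho)$ in compact subsets of $\bC\times\Hom_\Theta(\Gamma,\sG)$.
\end{theorem}

\begin{proof}
Fix $\gamma\ne1$ and a compact set $\Omega$, and let $k=[x,y]=[x_0,\gamma x_0]$. Put $M=4L+2$, and let $\epsilon$ and $C$ be given by Lemma~\ref{lem:riemann}. Given $0<\eta\le1$, subdivide $k$ at generic points into subarcs $k_i$ of length at most $\eta$.

By \eqref{eq:mass}, $\|\cc(x,p)\|\le L$ for all $p\in k\setminus|\cc|$, so $\cc$ satisfies both hypotheses of Lemma~\ref{lem:riemann}. For large $n$, $\cc_n$ satisfies the first by Lemma~\ref{lem:growth}, and the second by \eqref{eq:weak}.

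We now choose Riemann products $\psi$ of $\cc$ and $\psi_n$ of $\cc_n$. If $\cc(k_i)\ne0$, take a leaf $g_i$ of $\supp(\cc)$ crossing $k_i$. By Lemma~\ref{lem:leaves}, there are leaves $g_{n,i}$ of $|\cc_n|$ converging to $g_i$. They cross $k_i$ for large $n$, and $d(g_{n,i},g_i)\to0$. If $\cc(k_i)=0$, choose the leaves arbitrarily; the $i$-th factor of $\psi$ is then $\Id$. In both cases $\cc_n(k_i)\to\cc(k_i)$. So, by \eqref{eq:stretch}, the $i$-th factor of $\psi_n$ converges to that of $\psi$ uniformly on $\Omega$.

The number of factors is fixed and they are bounded, so $\psi_n\to\psi$ uniformly on $\Omega$. Lemma~\ref{lem:riemann} yields
\[
\limsup_{n\to\infty}\ \sup_{(z,\rho)\in\Omega}\|\varphi_k^{z\cc_n}(\rho)-\varphi_k^{z\cc}(\rho)\|\le2C\eta^{\nu/4}.
\]
Since $C$ does not depend on $\eta$, the left side is zero. Multiplying by $\rho(\gamma)$, which is bounded on $\Omega$, completes the proof.
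\end{proof}

The matrices above stay in a compact subset of $\sG$, so the convergence is uniform for any metric inducing the topology of $\sG$. Letting $\gamma$ run over a finite generating set gives Theorem~\ref{thm:intro}. In particular, it holds on compact subsets of any open set $Z\subset\bC\times\Hom_\Theta(\Gamma,\sG)$, which is the formulation in \cite[Theorem~4.5]{Jun26}.

\begin{remark}
Lemma~\ref{lem:growth} can be skipped when the values of $\cc_n$ on subarcs of $k$ are uniformly bounded. This is so when $\cc_n$ is a fixed vector times a positive measure, as in both applications in \cite{Jun26}. In the other direction, countable additivity was used only for the limit $\cc$. Theorem~\ref{thm:convergence} therefore holds for arbitrary twisted transverse cocycles $\cc_n$. For given $\gamma$ and $\Omega$, their shearing maps exist for all large $n$ by Lemma~\ref{lem:riemann}.
\end{remark}

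\end{document}
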